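\documentclass[twocolumn,amsmath,amssymb]{revtex4}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Oh}{{\cal O}}
\newcommand{\Ot}{\tilde{\cal O}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\sy}[2]{\langle #1,#2\rangle}
\newcommand{\stm}[1]{\par\vspace{1mm}\textbf{#1}\ }
\newcommand{\prf}{\par\vspace{1mm}\textit{Proof:}\ }
\newcommand{\eop}{\hfill$\square$\par\vspace{1mm}}
\begin{document}

\title{Recognizing local Clifford and local unitary equivalence of graph states\\
in matrix multiplication time}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
In [Phys. Rev. A 70, 034302 (2004)] Van den Nest, Dehaene and De Moor showed, following Bouchet,
that local Clifford equivalence of $n$-qubit graph states can be decided in $\Oh(n^4)$ time. Fast
linear algebra lowers the exponent to $\omega+1$, where $\omega$ is the exponent of matrix
multiplication, and the same exponent was recently reached for local unitary equivalence. In this
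note we remove a factor $n$ from both bounds by randomized algorithms. Local Clifford equivalence
is decided without error in expected time $\Oh(n^\omega)$. Local unitary equivalence is decided in
expected time $\Ot(n^\omega)$, with one-sided error at most $2^{-n}$. Both algorithms construct the
local operator and extend to all stabilizer codes. We also prove that both problems are at least as
hard as deciding the solvability of a dense binary linear system, and that local Clifford
equivalence has exactly the same randomized exponent as that problem.
\end{abstract}

\maketitle

Graph states serve as building blocks of quantum codes, as the resource of the one-way quantum
computer and as a testing ground for multipartite entanglement \cite{Gott,1wayQC,Hein}. Different
graphs may describe the same entanglement, so one would like to tell quickly whether two graph
states on the same $n$ labelled qubits are related by single-qubit operations. This note treats both
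standard versions of the question, local Clifford (LC) and local unitary (LU) equivalence. Van den
Nest, Dehaene and De Moor identified LC-equivalence with equivalence of graphs under local
complementation \cite{VdNgraph} and, drawing on work of Bouchet \cite{Bouchet}, obtained an
$\Oh(n^4)$ test \cite{VdNalg}. The test solves $n^2$ linear equations in $4n$ unknowns. Its cost
drops to $\Oh(n^{\omega+1})$ if the equations are eliminated $n$ at a time with fast matrix
multiplication. LU-equivalence is a strictly coarser relation \cite{Ji}. Burchardt, de Jong and
Vandr\'e expressed it by modular equations \cite{BJV}, Claudet and Perdrix decided it in
quasi-polynomial time \cite{CP}, and Zhang decided it in time $\Ot(n^{6.38})$ \cite{Zhang}, where
$\Ot$ hides powers of $\log n$. Most recently Wang reached $\Oh(n^{\omega+1+\varepsilon})$, or
$\Ot(n^4)$ with ordinary elimination, for arbitrary stabilizer codes \cite{Wang}. These algorithms
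are deterministic, and we know of no faster randomized algorithm for either problem on general
graphs.

Below we give randomized algorithms with exponent $\omega$ for LC-equivalence (theorem 1) and for
LU-equivalence (theorem 2). With ordinary elimination they are cubic instead of quartic, up to
logarithms. The LC case is short, since $\Oh(n)$ random combinations of the known equations suffice.
The LU case needs two further ideas. We find the Pauli axes which a local unitary must respect, on
all qubits at once, from a single instance of \emph{linear matroid parity}. We then show that
LU-equivalence is governed by the same equations as LC-equivalence, with some binary unknowns
replaced by real ones, and that these equations too can be sampled without being listed. Lastly, we
show that the exponent $\omega$ cannot be lowered for either problem without a faster test for the
solvability of binary linear systems (theorem 3).

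We first fix the notation and collect some standard facts \cite{Gott,VdNgraph}. Let
$V=\{1,\dots,n\}$. A vector $u=(z,x)\in\F_2^{2n}$ has components $u_i=(z_i,x_i)$ and labels the
Pauli operator $\sigma_u=\bigotimes_i\sigma_{u_i}$, where $(0,0),(1,0),(0,1),(1,1)$ stand for
$I,\sigma_z,\sigma_x,\sigma_y$. Its \emph{support} is the set of $i$ with $u_i\neq0$. For
$v=(z',x')$ put
\[
\sy{u_i}{v_i}=z_ix_i'+x_iz_i',\qquad \sy uv=\sum_i\sy{u_i}{v_i},
\]
so that $\sigma_u\sigma_v=(-1)^{\sy uv}\sigma_v\sigma_u$. A stabilizer state has the form
\begin{equation}\label{rho}
|\psi\rangle\langle\psi|=2^{-n}\sum_{u\in L}g_u,\qquad g_u=\pm\sigma_u,
\end{equation}
where the $g_u$ fix $|\psi\rangle$ and $L=L^\perp$ is a subspace of $\F_2^{2n}$, called the
\emph{space} of the state. States with the same space differ by a Pauli operator, so equivalence
depends on the spaces only. For a simple graph $G$ with adjacency matrix $\theta$, the space of the
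graph state $|G\rangle$ is spanned by the columns of
\[
S=\left[\begin{array}{c}\theta\\ I\end{array}\right].
\]
A second graph $G'$ has the data $\theta',S',L'$. A \emph{local map} $Q$ acts by $(Qu)_i=Q_iu_i$,
where
\[
Q_i=\left[\begin{array}{cc}a_i&b_i\\ c_i&d_i\end{array}\right]
\]
are arbitrary binary matrices. The local Clifford operations induce precisely those local maps for
which every $Q_i$ is invertible.

Throughout, $\omega>2$ is any admissible exponent for multiplying matrices modulo a power of two.
The schoolbook method has $\omega=3$, and one may take $\omega=2.372$ \cite{Alman}; a recent preprint
announces a further improvement \cite{OpenAI}. Binary matrices of size $\Oh(n)$ can be inverted or
brought to echelon form in time $\Oh(n^\omega)$ \cite{IMH}. The signs in (\ref{rho}) can be tracked
at the same cost. Indeed, given $\Oh(n)$ operators $\ii^{e_j}\sigma_x^{x^j}\sigma_z^{z^j}$, the
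ordered product selected by a $0/1$ vector $\alpha$ has the phase
$\ii^{\alpha\cdot e}(-1)^{\alpha^T\Omega\alpha}$, where $\Omega_{jk}=z^j\cdot x^k$ for $j<k$ and
$\Omega_{jk}=0$ otherwise. Thus $\Oh(n)$ such phases follow from two matrix products. A Pauli
operator which flips prescribed signs of independent generators is found from one linear system.

A set of vertices is a union of connected components exactly when its reduced state is pure
\cite{Hein}. Hence equivalent graph states have the same components, and these can be compared one
by one. There is only one connected graph on one or two labelled vertices. Unless stated otherwise,
we therefore take $G$ and $G'$ connected and $n\geq3$.

We begin with LC-equivalence. A local map satisfies $QL\subseteq L'$ if and only if
\begin{equation}\label{lc}
\sy{Qu}{v}=0\quad\mbox{for all }u\in L,\ v\in L'.
\end{equation}
The states are LC-equivalent if and only if these linear equations have a solution with all $Q_i$
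invertible \cite{VdNalg}. The invertibility constraints are handled by the following known
observation (see \cite{BB,Zhang,Wang}).

\stm{Lemma 1} {\it Let $L$ be the space of a state which is LC-equivalent to a connected graph
state. If a local map $Q$ satisfies $\sy{Qu}{Qw}=0$ for all $u,w\in L$, then $\det Q_i$ does not
depend on $i$.}

\prf We have $\sy{Qu}{Qw}=\sum_i\det Q_i\,\sy{u_i}{w_i}$. Let $\{j,k\}$ be an edge of the graph and
let $u,w$ be the $j$th and $k$th columns of $S$. Then $\sy{u_i}{w_i}=1$ exactly for $i\in\{j,k\}$,
and this remains true when $u,w$ are carried into $L$ by an invertible local map. So
$\det Q_j=\det Q_k$ along every edge. \eop

Every solution of (\ref{lc}) meets the hypothesis of lemma 1. It is therefore enough to try the six
invertible values of $Q_1$, each of which leaves a purely linear problem. To reduce the number of
equations we use random sampling, in the spirit of Freivalds \cite{Freivalds}. A similar shortcut is
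used for componentwise products of codes in cryptanalysis (see \cite{BC}). We need a version modulo
powers of two, and write $\Z_q=\Z/q\Z$.

\stm{Lemma 2} {\it Let $q$ be a power of two, and let the vectors $w_{jk}\in\Z_q^d$ generate the
additive group ${\cal W}$. Draw $N$ independent samples
\begin{equation}\label{sample}
\sum_{j,k}\alpha_j\beta_k\,w_{jk},
\end{equation}
where all $\alpha_j,\beta_k\in\{0,1\}$ are independent and uniform. The samples fail to generate
${\cal W}$ with probability at most $2^d(3/4)^N$.}

\prf As a subgroup of $\Z_q^d$, the group ${\cal W}$ can be generated by $d$ elements, so there are
at most $2^d$ homomorphisms $\chi:{\cal W}\to\F_2$. Every proper subgroup lies in a subgroup of index
two, that is, in the kernel of some $\chi\neq0$. Fix such a $\chi$. Its value on (\ref{sample}) is
$\alpha^TX\beta$, where $X_{jk}=\chi(w_{jk})$ is a nonzero binary matrix. We have $X\beta\neq0$ with
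probability at least $1/2$, and in that case $\alpha^TX\beta=1$ with probability $1/2$. Hence $\chi$
vanishes on all samples with probability at most $(3/4)^N$. Summing over $\chi$ gives the claim.
\eop

We take $N=20n$. In all applications $d\leq5n$, and since $(3/4)^5<1/4$ the failure probability is at
most $2^{-3n}$.

Let $u^j$ and $v^k$ be the columns of $S$ and $S'$, and let $w_{jk}\in\F_2^{4n}$ be the coefficient
vector of the equation $\sy{Qu^j}{v^k}=0$. The sample (\ref{sample}) is then the equation
$\sy{QS\alpha}{S'\beta}=0$. Two matrix products give the vectors $S\alpha$ and $S'\beta$ for all $N$
samples, after which each equation is written down in time $\Oh(n)$. The algorithm solves the sampled
system for each invertible value of $Q_1$. If all six systems are unsolvable, the states are
certainly inequivalent. Otherwise it takes one solution and checks all of (\ref{lc}), which is one
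more matrix product. If the check succeeds, $Q$ is an equivalence by lemma 1. If it fails, which has
probability at most $2^{-3n}$, the algorithm starts again.

For disconnected graphs we keep $N=20n$ on every component, with $n$ the total number of vertices. A
component of size $n_c$ then costs $\Oh(n\,n_c^{\omega-1})$, and these costs add up to
$\Oh(n^\omega)$. This proves our first result.

\stm{Theorem 1} {\it LC-equivalence of two graph states on $n$ qubits can be decided in expected time
$\Oh(n^\omega)$ by a randomized algorithm which never errs. For equivalent states it returns a local
Clifford operator relating them.}

\vspace{1mm}

We turn to LU-equivalence. The first task is to restrict the factors of a possible equivalence
$U=\bigotimes_iU_i$. For $A\subseteq V$, let $L(A)$ consist of the vectors of $L$ with support inside
$A$, and call $A$ \emph{free} if $L(A)=0$. The algorithms of \cite{CP,Zhang,Wang} start from a cover
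of $V$ by minimal supports, which is built by enlarging and exchanging free sets step by step
\cite{MLS}. The next lemma uses the exchange argument of \cite{MLS} only once, on a free set of
maximum size.

To find such a set we use a theorem of Cheung, Lau and Leung \cite{CLL} on linear matroid parity.
Given $n$ pairs of vectors in an $n$-dimensional space, their randomized algorithm finds, with high
probability and in $\Oh(n^\omega)$ field operations, a largest collection of pairs whose vectors are
jointly linearly independent. It needs a field of sufficiently large polynomial size. For binary
vectors we run it over an extension of $\F_2$ of degree $\Oh(\log n)$, which does not affect linear
independence. (Matroid parity is applied to a different question on quantum codes in \cite{GHM}.)

\stm{Lemma 3} {\it In expected time $\Ot(n^\omega)$ one can find disjoint free sets $A$ and $B$ with
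the following property. Put $F_i=A\cup\{i\}$ for $i\notin A$ and $F_i=B\cup\{i\}$ for $i\in A$. Then
$L(F_i)\neq0$ for every $i$. All the spaces $L(F_i)$ can be listed within the same time.}

\prf Each qubit owns two rows of $S$. Since $L=L^\perp$, a vector lies in $L$ if and only if it is
orthogonal to all columns of $S$. The elements of $L(A)$ thus correspond to the linear relations
among the $2|A|$ rows owned by $A$, and $A$ is free exactly when these rows are independent. We find
a free set $A$ of maximum size by the algorithm of \cite{CLL}.

The elements of $L$ are the vectors $(\theta x,x)$. Hence $A$ is also free exactly when the submatrix
$\theta[V\setminus A,A]$ has rank $|A|$. Choose $B\subseteq V\setminus A$ such that $\theta[B,A]$ is
square and invertible. Its transpose $\theta[A,B]$ is a submatrix of $\theta[V\setminus B,B]$, so $B$
is free as well. Each $F_i$ has $|A|+1$ elements and is therefore not free.

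To list the spaces, complete the rows owned by $A$ to a basis of $\F_2^n$ and express all rows of $S$
in this basis. For $i\notin A$, one then sees in time $\Oh(n)$ which of the three nontrivial
combinations of the two rows of $i$ depend on the rows of $A$, and with which coefficients. This
gives $L(F_i)$. For $i\in A$ do the same with $B$. If the parity algorithm has failed, so that $A$ is
not free or some $L(F_i)$ vanishes, we notice this and repeat. \eop

Since $F_i\setminus\{i\}$ is free, the map $u\mapsto u_i$ is injective on $L(F_i)$. So $L(F_i)$ has
one or three nonzero elements, and each of them has $i$ in its support.

Suppose that $U$ maps $|G\rangle$ to $|G'\rangle$. Conjugation by $U$ preserves the span of the Pauli
operators with a given support $T$. By (\ref{rho}),
\begin{equation}\label{supp}
U\Big(\sum_{\substack{u\in L\\ {\rm supp}\,u=T}}g_u\Big)U^\dagger
=\sum_{\substack{v\in L'\\ {\rm supp}\,v=T}}g'_v .
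\end{equation}
Comparing Hilbert--Schmidt norms shows that both sums have the same number of terms. We may therefore
reject unless $A$ and $B$ are also free for $L'$. If they are, we list the spaces $L'(F_i)$ as above,
and reject unless the same supports occur in $L(F_i)$ and $L'(F_i)$ with the same multiplicities.

Call $i$ \emph{marked} if some nonzero $u\in L(F_i)$ shares its support with no other element of
$L(F_i)$. For each marked $i$ fix such a $u$, let $v\in L'(F_i)$ have the same support, and put
$p_i=u_i$ and $p_i'=v_i$. Let $M$ be the set of marked qubits. The following is the minimal support
argument of Rains \cite{Rains} and of \cite{VdNLU}, adapted to the sets $F_i$.

\stm{Lemma 4} {\it Let $U$ map $|G\rangle$ to $|G'\rangle$. If $i\in M$, then
$U_i\sigma_{p_i}U_i^\dagger=\pm\sigma_{p_i'}$. If $i\notin M$, then $U_i$ is a Clifford operator.}

\prf For $i\in M$, equation (\ref{supp}) reads $U\sigma_uU^\dagger=\pm\sigma_v$, and we compare the
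$i$th tensor factors.

For $i\notin M$, the space $L(F_i)$ has three nonzero elements with a common support $T\ni i$. Each
is the sum of the other two, so at every qubit of $T$ they carry three different Pauli matrices. As
they are orthogonal, $|T|$ is even. If $|T|=2$, the reduced state on $T$ would be pure, which is
impossible for a connected graph with $n\geq3$. So $|T|\geq4$.

Identify the traceless Hermitian operators on a qubit with $\mathbb{R}^3$, on which conjugation by
$U_j$ acts as a rotation. The sum on the left of (\ref{supp}) is a tensor
$\sum_{a=1}^3\pm\bigotimes_{j\in T}e_{a,j}$, where $e_{1,j},e_{2,j},e_{3,j}$ are the orthonormal
Pauli axes of qubit $j$ in some order. Contracting its $i$th factor with $\sum_a\xi_ae_{a,i}$ gives
$\sum_a\pm\xi_a\bigotimes_{j\neq i}e_{a,j}$. Across any bipartition of $T\setminus\{i\}$, the rank of
this tensor is the number of nonzero $\xi_a$. Thus the Pauli axes of qubit $i$ are exactly the
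directions whose contraction is a product tensor. The same holds on the right of (\ref{supp}), so
$U_i$ permutes the Pauli axes. \eop

If $M$ is empty, LU-equivalence is LC-equivalence and theorem 1 applies. Assume from now on that
$M\neq\emptyset$. We apply Clifford operators to the marked qubits of both states so as to turn every
$\sigma_{p_i}$ and $\sigma_{p_i'}$ into $\sigma_z$, and denote the new spaces again by $L$ and $L'$.
By lemma 4, every equivalence between states with these spaces is, up to a phase and a final Pauli
operator, the product of a local Clifford operator outside $M$ and a diagonal operator
\begin{equation}\label{diag}
D_y=\bigotimes_{i\in M}{\rm diag}\big(1,e^{\ii\pi y_i/2}\big),\qquad y\in\mathbb{R}^M .
\end{equation}
The reduction of LU-equivalence to diagonal operators goes back to \cite{GVdN}.

For $u=(z,x)$, let $\bar u\in\{0,1\}^M$ be the restriction of $x$ to $M$, regarded as an
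\emph{integer} vector. We write $\circ$ for the componentwise product and $\oplus$ for addition modulo
two, so that
\begin{equation}\label{xor}
a\oplus b=a+b-2\,a\circ b .
\end{equation}
Put ${\cal C}=\{\bar u:u\in L\}$ and ${\cal C}'=\{\bar v:v\in L'\}$. The next lemma is the
counterpart of (\ref{lc}).

\stm{Lemma 5} {\it The two states are LU-equivalent if and only if there are a vector
$y\in\mathbb{R}^M$ and a local map $Q$, with $Q_i=I$ for $i\in M$, such that
\begin{equation}\label{lu}
\sy{Qu}{v}+y\cdot(\bar u\circ\bar v)\equiv0\pmod 2
\end{equation}
for all $u\in L$ and $v\in L'$. Whenever (\ref{lu}) holds, $Q$ is invertible and
${\cal C}={\cal C}'$.}

\prf We prove the last sentence first. Let ${\cal Z}$ be the space of vectors $(z,0)$ supported in
$M$, so that ${\cal Z}^\perp=\{u:\bar u=0\}$. Assume (\ref{lu}). For $u\in L$, the vector $Qu$ is
orthogonal to $L'\cap{\cal Z}^\perp$ and hence lies in $L'+{\cal Z}$. Choose $u'\in L'$ with
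$Qu+u'\in{\cal Z}$, and note that $\bar u'=\bar u$. For $u,w\in L$ we have $\sy{Qu+u'}{Qw+w'}=0$ and
$\sy{u'}{w'}=0$. Therefore
\[
\sy{Qu}{Qw}=\sy{Qu}{w'}+\sy{Qw}{u'}=0,
\]
because by (\ref{lu}) both terms are congruent to $-y\cdot(\bar u\circ\bar w)$. Since $Q_i=I$ on
$M\neq\emptyset$, lemma 1 shows that $Q$ is invertible. Thus $QL=(QL)^\perp$. By (\ref{lu}), $L'$ is
orthogonal to $QL\cap{\cal Z}^\perp$, so that
\begin{equation}\label{incl}
L'\subseteq QL+{\cal Z}.
\end{equation}
Together with $QL\subseteq L'+{\cal Z}$, this gives ${\cal C}={\cal C}'$.

Now let $\psi$ be a state with space $L$. Write $\psi=\sum_t\psi_t$, where $\psi_t$ is the part in
which the marked qubits are in the basis state $t\in\{0,1\}^M$. Then
$g_u\psi_t=\psi_{t\oplus\bar u}$. Moreover, every $(z,0)\in{\cal Z}$ with $z$ orthogonal to
${\cal C}$ lies in $L^\perp=L$ and thus fixes the parity of $z\cdot t$. Hence the $t$ with
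$\psi_t\neq0$ form a coset of ${\cal C}$. After applying a Pauli operator to $\psi$, we may assume
that this coset is ${\cal C}$ itself.

Let $Q$ be any invertible local map with $Q_i=I$ on $M$, and let $\phi$ be the image of $\psi$ under
a local Clifford operator outside $M$ which induces $Q$. By the remark preceding (\ref{diag}), it
remains to show that $D_y\phi$ is a stabilizer state with space $L'$ if and only if (\ref{lu}) holds.
The state $\phi$ has space $QL$, and $\phi_t\neq0$ exactly for $t\in{\cal C}$. For $u\in L$, let
$\hat g_u=\pm\sigma_{Qu}$ be the operator which fixes $\phi$. It maps $\phi_t$ to
$\phi_{t\oplus\bar u}$. From (\ref{xor}) we get
\begin{equation}\label{conj}
D_y^\dagger\sigma_vD_y=e^{-\ii\pi y\cdot\bar v/2}\,\sigma_v\Delta_v,
\end{equation}
where $\Delta_v$ multiplies the part with label $t$ by
\[
f_v(t)=e^{\ii\pi\,y\cdot(t\circ\bar v)} .
\]
So $D_y\phi$ is an eigenvector of $\sigma_v$ if and only if $\Delta_v\phi$ is proportional to
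$\sigma_v\phi$. Up to a scalar, $\sigma_v\phi$ is the only vector on which every $\hat g_u$ has the
eigenvalue $(-1)^{\sy{Qu}{v}}$. As $\Delta_v\phi=\sum_tf_v(t)\phi_t$, the condition becomes
\[
f_v(t\oplus\bar u)=(-1)^{\sy{Qu}{v}}f_v(t)\qquad(t\in{\cal C},\ u\in L).
\]
For $t=0$ this says that $f_v(\bar u)=(-1)^{\sy{Qu}{v}}$ for all $u\in L$. The case $t=\bar w$ follows
from the case $t=0$, applied to $w$ and to $w+u$. Requiring this for all $v\in L'$ is precisely
(\ref{lu}). \eop

For integer $y$, equation (\ref{lu}) is (\ref{lc}) with $a_i=d_i=1$, $c_i=0$ and $b_i=y_i$ on $M$.
Passing from LC- to LU-equivalence thus amounts to letting these $b_i$ be real. The left side of
(\ref{lu}) is then no longer additive in $u$ and $v$, so it is not enough to impose it on bases. The
missing conditions correspond to the incidence congruences of Claudet and Perdrix \cite{CP}. Let
$u^1,\dots,u^n$ and $v^1,\dots,v^n$ be bases of $L$ and $L'$, and let $\Gamma$ be the list of the $2n$
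vectors $\bar u^j$ and $\bar v^k$.

\stm{Lemma 6} {\it A pair $(Q,y)$ satisfies (\ref{lu}) if and only if
\begin{equation}\label{one}
\sy{Qu^j}{v^k}+y\cdot(\bar u^j\circ\bar v^k)\equiv0\pmod2
\end{equation}
for all $j,k$, and
\begin{equation}\label{two}
2^{s-3}\,y\cdot(\gamma_1\circ\dots\circ\gamma_s)\in\Z
\end{equation}
for all $s\geq3$ and all $\gamma_1,\dots,\gamma_s\in\Gamma$, with repetitions allowed.}

\prf Assume (\ref{lu}). Then (\ref{one}) is a special case, and $\Gamma\subseteq{\cal C}={\cal C}'$.
For $c\in{\cal C}$, equation (\ref{lu}) shows that $a\mapsto y\cdot(a\circ c)$ is additive modulo two
on $({\cal C},\oplus)$. By (\ref{xor}), this means that $y\cdot(a\circ b\circ c)\in\Z$ for all
$a,b,c\in{\cal C}$. We obtain (\ref{two}) for all $\gamma_1,\dots,\gamma_s\in{\cal C}$ by induction on
$s$, replacing $2\gamma_1\circ\gamma_2$ by $\gamma_1+\gamma_2-(\gamma_1\oplus\gamma_2)$.

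Conversely, let $u=\sum_{j\in J}u^j$ and $v=\sum_{k\in K}v^k$. Iterating (\ref{xor}) gives
\[
\bar u=\sum_{\emptyset\neq J'\subseteq J}(-2)^{|J'|-1}\prod_{j\in J'}\bar u^j,
\]
with componentwise products, and likewise for $\bar v$. In the resulting expansion of
$y\cdot(\bar u\circ\bar v)$, a term with $s=|J'|+|K'|$ factors has the coefficient $(-2)^{s-2}$. For
$s\geq3$ it is an even integer by (\ref{two}). Modulo two, the left side of (\ref{lu}) is therefore
the sum of the left sides of (\ref{one}) over $j\in J$ and $k\in K$. \eop

It is known that dyadic angles with $\Oh(\log n)$ bits suffice for LU-equivalence \cite{CP}. In the
present setting this has a short direct proof. Put $r=\lfloor\log_2n\rfloor$.

\stm{Lemma 7} {\it If (\ref{one})--(\ref{two}) have a solution, they have one in which $2^ry$ is an
integer vector.}

\prf Attach to each $i\in M$ the point $P_i\in\{0,1\}^{2n}$ formed by the $i$th entries of the vectors
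in $\Gamma$. The equations do not involve $y_i$ if $P_i=0$, and they involve indices with equal points
only through the sum of their $y_i$. So we may suppose that $y$ vanishes outside a set of indices
whose points are distinct and nonzero.

Suppose that $W=\{i:2^ry_i\notin\Z\}$ is not empty, and consider the points $P_i$ with $i\in W$.
Choose a coordinate which equals $1$ at one of them, and keep only the points where it equals $1$. As
long as several points remain, choose a coordinate on which they differ, and keep the points with its
less frequent value, breaking ties arbitrarily. After at most $r$ such halvings a single point $P_k$
is left.

For each chosen coordinate $\xi$ take the factor $\xi$ or $1-\xi$, according to the value which was
kept. The product is an integer polynomial $f$ of degree at most $r+1$ without constant term. It
satisfies $f(P_k)=1$, and $f(P_i)=0$ for all other $i\in W$. The values of a monomial of $f$ at the
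points $P_i$ form a product of vectors from $\Gamma$, which we pad to $r+3$ factors by repetition. So
(\ref{two}) gives $\sum_i2^ry_if(P_i)\in\Z$. All terms with $i\neq k$ are integers, and hence so is
$2^ry_k$. This contradicts $k\in W$. \eop

Put $\eta=2^ry$ and $q=2^{r+1}$. By lemmas 5--7, the states are LU-equivalent if and only if the
following linear system over $\Z_q$ is solvable:
\begin{eqnarray}
2^r\sy{Qu^j}{v^k}+\eta\cdot(\bar u^j\circ\bar v^k)&=&0,\label{modone}\\
2^{s-2}\,\eta\cdot w&=&0.\label{modtwo}
\end{eqnarray}
Here $1\leq j,k\leq n$ and $3\leq s\leq r+2$, since larger $s$ impose nothing, and $w$ runs through
the subgroup ${\cal P}_s\subseteq\Z_q^M$ generated by the $s$-fold products of vectors from $\Gamma$.
The unknowns are $\eta$ and the entries of $Q_i$ for $i\notin M$, at most $4n$ in all. Owing to the
factor $2^r$, we may evaluate $\sy{Qu^j}{v^k}$ in $\Z_q$ and let the entries of $Q$ range over
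$\Z_q$, as only their parities matter.

We sample this system without writing it down. For (\ref{modone}), apply lemma 2 to the coefficient
vectors, with the constant terms included. They depend bilinearly on $u^j$ and $v^k$. A sample is thus
obtained by substituting $\sum_j\alpha_ju^j$ and $\sum_k\beta_kv^k$, where the sums are now taken in
$\Z_q$ and not modulo two. All $N$ samples cost two matrix products.

For (\ref{modtwo}) we build the groups ${\cal P}_s$ one after another, as Zhang does in a
deterministic way \cite{Zhang}. The list $\Gamma$ generates ${\cal P}_1$. If vectors $w_j$ generate
${\cal P}_{s-1}$, then the products $w_j\circ\gamma_k$ with $\gamma_k\in\Gamma$ generate ${\cal P}_s$.
By lemma 2, except with probability $2^{-3n}$, so do $N$ samples
\[
\Big(\sum_j\alpha_jw_j\Big)\circ\Big(\sum_k\beta_k\gamma_k\Big).
\]
Each of the $r+1$ steps again costs two matrix products of size $\Oh(n)$.

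The result is a system $H\xi=h$ of $\Oh(rn)$ equations in $\Oh(n)$ unknowns, which we solve one binary
digit at a time. If it is unsolvable modulo two, we stop. Otherwise its reduced echelon form modulo
two describes the integer vectors which solve it modulo two. The free variables are arbitrary, and
each pivot variable is an affine function of the free ones plus twice a new variable. In other words,
$\xi=\xi_0+E\xi'$ with a square integer matrix $E$ and an arbitrary integer vector $\xi'$. All entries
of $HE$ and $h-H\xi_0$ are even. Dividing them by two leaves a system for $\xi'$ of the same size,
with half the modulus. After $r+1$ rounds the system is solved or found unsolvable, in total time
$\Ot(n^\omega)$.

A solution yields a local operator which maps $\psi$ to $D_y\phi$, a state with space $L'$. For the
final Pauli correction we need the eigenvalues of the operators $\sigma_{v^k}$ on this state. By
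(\ref{incl}), for $v\in L'$ we can write $\sigma_v=\mu\,\hat g_u\sigma_\zeta$ with $u\in L$,
$\zeta\in{\cal Z}$ and a phase $\mu$. Then $\sigma_v\Delta_v\phi_0=\mu\phi_{\bar v}$, so by
(\ref{conj}) the eigenvalue is $\mu e^{-\ii\pi y\cdot\bar v/2}$. The vectors $u,\zeta$ and the phases
$\mu$ are found for all $v^k$ together in time $\Oh(n^\omega)$, as explained earlier.

The whole algorithm thus consists of computing the sets of lemma 3, marking the qubits, and sampling
and solving (\ref{modone})--(\ref{modtwo}). Every sampled equation follows from the full system, so
equivalent states are never rejected. The two systems have the same solutions unless one of the $r+2$
applications of lemma 2 fails. Components are treated as for theorem 1, and the total failure
probability is at most $n(r+2)2^{-3n}\leq2^{-n}$. We have proved the following.

\stm{Theorem 2} {\it LU-equivalence of two graph states on $n$ qubits can be decided in expected time
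$\Ot(n^\omega)$ by a randomized algorithm which accepts every equivalent pair. With probability at
least $1-2^{-n}$, it rejects a given inequivalent pair, and returns for a given equivalent pair an
exact local unitary relating the states.}

\vspace{1mm}

Both theorems extend to stabilizer states and stabilizer codes given by independent generators. A
stabilizer state is brought to graph form in time $\Oh(n^\omega)$ by the procedure of
\cite{VdNgraph}. One selects a maximal independent set of rows in the $x$-block of a generator matrix
and exchanges $z_i$ with $x_i$ on the other qubits. The $x$-block is then invertible, and one
multiplies by its inverse and clears the diagonal of the $z$-block by phase gates. For codes we use
Wang's reduction \cite{Wang}. The projector $\Pi$ of a code, read as a vector on $2n$ qubits, is a
stabilizer state. Its stabilizer is generated by the operators $g\otimes I$, with $g$ a generator of
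the code, and $\sigma_u\otimes\sigma_u^*$, with $\sigma_u$ commuting with all such $g$. If
$U\Pi U^\dagger=\Pi'$, then $U\otimes U^*$ relates the two vectors. Conversely, if $U\otimes U'$
relates them, tracing out the last $n$ qubits gives $U\Pi U^\dagger=\Pi'$. Hence two codes are LC- or
LU-equivalent exactly when these states are.

It remains to ask whether the exponent $\omega$ can be lowered. The best bound we know for deciding
the solvability of a dense system of $n$ binary linear equations in $n$ unknowns has the same
exponent. The last result shows that this problem is the obstacle.

\stm{Theorem 3} {\it Let $\tau\geq2$. If LC- or LU-equivalence of graph states can be decided with
bounded error in time $\Ot(n^\tau)$, then so can the solvability of $n$ linear equations in $n$
unknowns over $\F_2$. Conversely, such an algorithm for linear equations yields one for
LC-equivalence.}

\prf Let $H\xi=h$ be a binary $m\times m$ system, and discard the zero columns of $H$. Let
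$H_j\subseteq\{1,\dots,m\}$ be the support of the $j$th column. Take \emph{inner} vertices
$0,1,\dots,m$, and one more inner vertex $t_j$ for each column. Consider the sets
\begin{equation}\label{sets}
H_j\cup\{0,t_j\},\qquad H_j\cup\{t_j\},\qquad\{0,t_j\}
\end{equation}
for all $j$, together with all singletons of inner vertices. For each of these sets add two
\emph{outer} vertices having that set as their neighborhood. This defines a bipartite graph $G$ with
at most $12m+3$ vertices. Let $G'$ arise from $G$ by adding the edges $\{0,i\}$ with $h_i=1$. Both
graphs are built in time $\Oh(m^2)$. We show that solvability implies LC-equivalence, and that
LU-equivalence implies solvability.

Local complementation at a vertex toggles all edges within its neighborhood, and it is implemented by
a local Clifford operator \cite{VdNgraph}. At an outer vertex it only affects edges between inner
vertices. Performing it once for each of the three sets (\ref{sets}) toggles exactly the edges
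$\{0,i\}$ with $i\in H_j$. If $H\xi=h$, doing so for all $j$ with $\xi_j=1$ turns $G$ into $G'$.

Now let $U$ map $|G\rangle$ to $|G'\rangle$. In both states, $\sigma_x\otimes\sigma_x$ is the only
stabilizer element whose support is the pair of outer vertices added for a given set. Likewise,
$\sigma_z\otimes\sigma_x$ is the only one whose support consists of an inner vertex and one of its two
pendant neighbors, because the other candidates act on the second pendant neighbor. By (\ref{supp}),
$U$ preserves the $\sigma_z$ axis on inner vertices and the $\sigma_x$ axis on outer ones. After
Hadamard gates on the outer vertices, we are in the situation of lemmas 5 and 6, with $M=V$ and $Q=I$.
Connectedness served in those lemmas only to make $Q$ invertible, so it is not needed here.

For an inner vertex $a$, let $u^a\in L$ and $v^a\in L'$ be the transformed $a$th columns of $S$ and
$S'$. Then $\bar u^a=\bar v^a$ is the indicator vector of $a$ and its outer neighbors, and
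$\sy{u^0}{v^i}=h_i$ for $1\leq i\leq m$. Let $Y_j$ be the sum of the entries of $y$ at the two outer
vertices of the set $H_j\cup\{0,t_j\}$. For $i\in H_j$, these are the only common outer neighbors of
$0$, $t_j$ and $i$. So (\ref{two}) with $s=3$ shows that $Y_j$ is an integer. Equation (\ref{one}) for
$u^0$ and $v^i$ reads $h_i+\sum_jH_{ij}Y_j\equiv0\pmod 2$. Hence $Y$ modulo two solves the system.

For the converse statement, we must produce the sampled equations (\ref{lc}) without a matrix product.
Let $G$ and $G'$ be connected, and let $\mathbb{K}$ be the smallest extension of $\F_2$ with at least
$4n$ elements. Replace (\ref{sample}) by
\[
\sum_{j,k}\lambda(\alpha^{j-1}\beta^{k-1})\,w_{jk},
\]
where $\alpha,\beta\in\mathbb{K}$ and the $\F_2$-linear map $\lambda:\mathbb{K}\to\F_2$ are uniformly
random. For $\chi\neq0$, the polynomial $\sum_{j,k}\chi(w_{jk})\alpha^{j-1}\beta^{k-1}$ is nonzero and
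has degree less than $n$ in each variable. It takes a nonzero value with probability at least $1/2$,
and $\lambda$ maps such a value to $1$ with probability $1/2$. So the bound of lemma 2 still holds.

The new sample is obtained by applying $\lambda$ to the coefficients of the equation
\[
\Big\langle Q\sum_j\alpha^{j-1}u^j,\ \sum_k\beta^{k-1}v^k\Big\rangle=0 .
\]
The $4n$ entries of the two sums are polynomials of degree less than $n$. Each is evaluated at all
$N$ sample points in time $\Ot(n)$ by fast multipoint evaluation \cite{GG}. In time $\Ot(n^2)$ we thus
obtain six binary systems of size $\Oh(n)$, one for each invertible $Q_1$, which we pad with zeros to
square shape. Except with probability $2^{-3n}$, one of them is solvable if and only if the states are
LC-equivalent. For disconnected graphs, use $N=20\max(n_c,\lceil\log_2n\rceil)$ on a component of size
$n_c$, so that its sampling fails with probability at most $n^{-3}$. Repeating each solvability test
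$\Oh(\log n)$ times keeps the total error bounded, and the total time is $\Ot(n^\tau)$. \eop

To conclude, both local Clifford and local unitary equivalence of graph states, and of stabilizer
codes in general, can be recognized in matrix multiplication time, up to logarithmic factors in the
unitary case. This is a factor $n$ below the previous bounds, and the relating operator is obtained at
no extra cost. Any smaller exponent would carry over to the solvability of dense binary linear
systems. The gain relies on randomness. We leave open whether the exponent $\omega$ can be reached
deterministically, and whether the exponentially small error in theorem 2 can be removed.

\end{document}
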